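\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bth}{\boldsymbol{\theta}}

\title{A nearly quadratic bound on the diameter of dual neighbourly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B05; Secondary: 05E45, 13F55}
\keywords{Neighbourly polytopes, Hirsch conjecture, edge expansion, face rings, Hilbert functions}

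\begin{document}

\begin{abstract}
In 1991, Kalai proved that the dual of a neighbourly $d$-polytope with $n$ vertices has diameter at most $d^{2}(n-d)^{2}\log n$. We lower this to $4d(n-d+1)\ln d+4$, which is within a factor $O(\log d)$ of the quadratic bound conjectured for all polytopes. Our bound holds for the dual graph of every neighbourly homology sphere, whether or not it is polytopal. It follows from an isoperimetric inequality, which also shows that these graphs have edge expansion at least $1/(2(n-d+1))$. To prove the inequality, we represent the facets of a sphere by points of a projective space and bound the boundary of a set of facets in terms of the Hilbert function of its points. We do not obtain a linear bound on the diameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains three results, each of which is deduced from the next. The first is a nearly quadratic bound on the diameter of the dual of a neighbourly polytope. The second is an isoperimetric inequality for sets of facets of a neighbourly sphere. The third holds for all spheres, and compares the boundary of a set of facets with a Hilbert function.

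The \emph{diameter} of a polytope is the largest number of edges needed to join two of its vertices. The Hirsch conjecture asserted that a $d$-polytope with $n$ facets has diameter at most $n-d$, and was disproved by Santos \cite{San12}. A conjecture of H\"ahnle, discussed in \cite{San13}, would give the quadratic bound $d(n-1)$. The general upper bounds are far from this: the classical ones are $2^{d-3}n$ \cite{Lar70} and the quasi-polynomial bounds of \cite{KK92,Tod14}. See \cite{BX26} for recent work on the obstacles to a polynomial bound.

A $d$-polytope is \emph{neighbourly} if every set of at most $\lfloor d/2\rfloor$ of its vertices spans a face. By the Upper Bound Theorem \cite{McM70}, the duals of the simplicial neighbourly polytopes have the largest number of vertices among all $d$-polytopes with $n$ facets. The best-known neighbourly polytopes are the cyclic polytopes, whose duals satisfy the Hirsch bound by a theorem of Klee \cite{Kle66}. However, there are very many others \cite{She82,Pad13}, and their realisation spaces can be arbitrarily complicated \cite{AP17}. Neighbourly spheres are more numerous still \cite{NZ24}.

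Kalai proved that the dual of any neighbourly $d$-polytope with $n$ vertices has diameter at most $d^{2}(n-d)^{2}\log n$ \cite{Kal91}. To our knowledge, this has remained the best polynomial bound for the class. Our first result replaces it by roughly its square root. We state it for spheres. The \emph{dual graph} of a simplicial sphere has the facets as its vertices, with two facets adjacent when they share a ridge. For the boundary of a simplicial polytope, this is the graph of the dual polytope.

\begin{introthm}[Theorem \ref{thm-diam} and Corollary \ref{cor-poly}]\label{thm-int-diam}
The dual graph of a neighbourly homology $(d-1)$-sphere with $n$ vertices has diameter at most
\[4d(n-d+1)\ln d+4.\]
The same bound holds for the graph of the dual of any neighbourly $d$-polytope with $n$ vertices.
\end{introthm}

For $n=2d$, this improves $O(d^{4}\log d)$ to $O(d^{2}\log d)$. Theorem \ref{thm-diam} is stronger when $n-d$ is small compared with $d$, in which case it gives a bound of $(n-d)^{2}$ times logarithmic factors. We stress that Theorem \ref{thm-int-diam} misses the conjectured quadratic bound by a factor of order $\log d$, and that we do not decide whether duals of neighbourly polytopes have linear diameter.

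As in \cite{Kal91}, we bound the diameter by showing that every set of facets has a large boundary. Given a set $A$ of facets, we write $\partial A$ for the set of ridges which lie in exactly one member of $A$. These correspond to the edges of the dual graph leaving $A$. The size of $A$ is best measured against cyclic polytopes. Let $k=\lfloor d/2\rfloor$ and
\[\varphi(y)=\binom{y+k}{k}+\binom{y+d-1-k}{d-1-k}.\]
For a positive integer $y$, this is the number of facets of the cyclic $d$-polytope with $d+y$ vertices.

\begin{introthm}[Theorem \ref{thm-iso}]\label{thm-int-iso}
Let $A$ be a set of facets of a neighbourly homology $(d-1)$-sphere with $n$ vertices. If $\# A=\varphi(y)$ for a real number $y\geqslant 0$, then
\[\#\partial A\geqslant \Bigl\lfloor \frac{d}{2}\Bigr\rfloor\left(\frac{1}{y+1}-\frac{1}{n-d+1}\right)\# A.\]
\end{introthm}

Cyclic polytopes of even dimension show that this cannot be improved by more than a factor of four; see Example \ref{ex-cyclic}. Theorem \ref{thm-int-iso} also implies that the dual graph has edge expansion at least $1/(2(n-d+1))$, and hence that the simple random walk on it has a polynomially large inverse spectral gap (Corollary \ref{cor-exp}).

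The main idea of the proof is to count boundary ridges by means of the ranks of some bilinear forms. We attach a point of a projective space to each facet. A residue formula converts a weighted sum over the points of $A$ into a sum with one term for each ridge in $\partial A$. This leads to the following inequality, which requires neither neighbourliness nor convexity.

\begin{introthm}[Theorem \ref{thm-hilb}]\label{thm-int-hilb}
Let $\Delta$ be a homology $(d-1)$-sphere with $n$ vertices over an infinite field $K$. One can assign a point of $\mathbb{P}_{K}^{n-d}$ to each facet of $\Delta$ so that, for every set $A$ of facets,
\[\#\partial A\geqslant 2\sum_{j=0}^{d-1}H_{A}(j)-d\cdot\# A,\]
where $H_{A}$ is the Hilbert function of the points assigned to $A$. Equality holds when $A$ is the set of all facets.
\end{introthm}

For a neighbourly sphere, no hypersurface of degree $k$ contains all of these points. Macaulay's theorem can then be applied twice, once to the points of $A$ and once to the ideal of the remaining points, and Theorem \ref{thm-int-iso} results.

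Several of the ingredients are due to others. The plan of deriving expansion from the theory of face numbers, and a diameter bound from expansion, is Kalai's \cite{Kal91}. The use of face rings together with Macaulay's theorem goes back to Stanley \cite{Sta75}. Our residue formula is a version, for sets of facets with boundary, of the formulas which express the degree map of a face ring as a sum over facets \cite{Lee96,Bri97}. The duality in Lemma \ref{lem-dual} is an instance of the Cayley--Bacharach property of arithmetically Gorenstein sets of points \cite{EGH96}. We prove both in the form that we need. No Lefschetz theorem is used.

The sections are arranged in the order of the proof. Section \ref{sect-back} recalls the facts we need about spheres, face rings and Hilbert functions. In Section \ref{sect-boundary} we construct the points and prove Theorem \ref{thm-int-hilb}. We specialise to neighbourly spheres in Section \ref{sect-iso}, where we prove Theorem \ref{thm-int-iso}. The diameter is treated in Section \ref{sect-diam}.

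\section{Background}\label{sect-back}

We begin with some conventions. Throughout, $d\geqslant 2$ and $n>d$ are integers, and
\[k=\lfloor d/2\rfloor,\qquad k'=d-1-k,\qquad s=n-d.\]
Thus $k'=k-1$ if $d$ is even and $k'=k$ if $d$ is odd. We write $[n]=\{1,\dots,n\}$, and $K$ is an infinite field.

For a real number $y\geqslant 0$ and an integer $j\geqslant 0$, put
\[b_{j}(y)=\binom{y+j}{j}=\prod_{i=1}^{j}\frac{y+i}{i},\]
so that $\varphi=b_{k}+b_{k'}$. The function $\varphi$ is strictly increasing on $[0,\infty)$, and $\varphi(0)=2$. The space of forms of degree $j$ in $s+1$ variables has dimension $b_{j}(s)$. For $j\geqslant 1$ we have
\begin{equation}\label{eq-binom}
b_{j-1}(y)=\frac{j}{y+j}\,b_{j}(y)\qquad\text{and}\qquad \sum_{i=0}^{j-1}b_{i}(y)=\frac{j}{y+1}\,b_{j}(y).
\end{equation}
The first identity is immediate, and the second follows from it by induction on $j$.

\subsection{Spheres}

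A simplicial complex $\Delta$ of dimension $d-1$ with vertex set $[n]$ is a \emph{homology sphere} over $K$ if the link of each face $\sigma$, including the empty face, has the $K$-homology of a sphere of dimension $d-1-\#\sigma$. This property is preserved by field extensions, so it is no restriction to take $K$ infinite. Every triangulation of the sphere $S^{d-1}$ is a homology sphere. We call $\Delta$ \emph{neighbourly} if every subset of $[n]$ of size at most $k$ is a face.

The faces of size $d$ are the \emph{facets}, and those of size $d-1$ are the \emph{ridges}. We write $\FF$ for the set of facets. Each ridge lies in exactly two facets, and the dual graph is connected and $d$-regular.

Order the vertices of each face increasingly, and let $\eps(F)=\pm 1$ be the coefficient of the facet $F$ in a fundamental cycle of $\Delta$. If the ridge $\rho$ is obtained from $F$ by deleting its $i$-th vertex, put $\eps(F,\rho)=(-1)^{i-1}\eps(F)$. The cycle condition says that
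\begin{equation}\label{eq-cycle}
\eps(F,\rho)+\eps(F',\rho)=0
\end{equation}
in $K$, where $F$ and $F'$ are the two facets containing $\rho$.

\subsection{Face rings}

Let $S=K[x_{1},\dots,x_{n}]$, and write $x_{\sigma}=\prod_{i\in\sigma}x_{i}$ for $\sigma\subseteq[n]$. The \emph{face ring} $K[\Delta]$ is the quotient of $S$ by the ideal generated by the monomials $x_{\sigma}$ with $\sigma\notin\Delta$. Its Hilbert series has the form $(h_{0}+h_{1}t+\dots+h_{d}t^{d})/(1-t)^{d}$. We use the following standard facts about a homology sphere $\Delta$, all of which can be found in \cite[Chapters I--III]{Sta96}.
\begin{enumerate}
\item We have $h_{0}+\dots+h_{d}=\#\FF$, and the Dehn--Sommerville relations $h_{i}=h_{d-i}$ hold.
\item A sequence of $d$ linear forms is a system of parameters for $K[\Delta]$ if, for each facet $F$, the $d\times d$ matrix of the coefficients of the variables $x_{i}$ with $i\in F$ is invertible.
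\item The ring $K[\Delta]$ is Cohen--Macaulay \cite{Rei76}. Hence each linear system of parameters is a regular sequence.
\end{enumerate}

\subsection{Macaulay's theorem}

Macaulay's theorem describes the Hilbert functions of quotients of polynomial rings. We need only the following numerical consequence, due to Bj\"orner, Frankl and Stanley.

\begin{theorem}[\cite{Mac27,BFS87}]\label{thm-mac}
Let $Q$ be the quotient of a polynomial ring over $K$ by a homogeneous ideal. Let $j\geqslant 1$ be an integer and $y\geqslant 0$ a real number. If $\dim Q_{j}\geqslant b_{j}(y)$, then $\dim Q_{j-1}\geqslant b_{j-1}(y)$.
\end{theorem}

\begin{corollary}\label{cor-ideal}
Let $J$ be a homogeneous ideal in a polynomial ring $R$ in $s+1$ variables. Then $\dim J_{j}/b_{j}(s)$ is a non-decreasing function of $j$.
\end{corollary}
\begin{proof}
Let $Q=R/J$ and $j\geqslant 1$. We must show that $\dim Q_{j-1}/b_{j-1}(s)\geqslant\dim Q_{j}/b_{j}(s)$. This is clear if $Q_{j}=0$. Otherwise $\dim Q_{j}=b_{j}(y)$ for some $y\in[0,s]$. Theorem \ref{thm-mac} and \eqref{eq-binom} then give
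\[\dim Q_{j-1}\geqslant\frac{j}{y+j}\dim Q_{j}\geqslant\frac{j}{s+j}\dim Q_{j}=\frac{b_{j-1}(s)}{b_{j}(s)}\dim Q_{j}.\qedhere\]
\end{proof}

\section{The boundary of a set of facets}\label{sect-boundary}

In this section $\Delta$ is any homology $(d-1)$-sphere over $K$ with vertex set $[n]$. We first attach vectors to its facets and ridges and prove the residue formula which relates them. We then study the Hilbert functions of the vectors attached to facets.

\subsection{A residue formula}

Choose distinct non-zero elements $\tau_{1},\dots,\tau_{n}$ of $K$, and define linear forms
\[\theta_{j}=\sum_{i=1}^{n}\tau_{i}^{j}x_{i}\qquad(0\leqslant j\leqslant d-1).\]
We abbreviate the list $\theta_{1},\dots,\theta_{d-2}$, which is empty if $d=2$, to $\bth$. Given a set $\sigma\subseteq[n]$ of size $r$ and linear forms $\ell_{1},\dots,\ell_{r}$, we write $\det_{\sigma}(\ell_{1},\dots,\ell_{r})$ for the determinant whose $a$-th row lists the coefficients in $\ell_{a}$ of the variables indexed by $\sigma$, in increasing order. By the Vandermonde formula,
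\begin{equation}\label{eq-vand}
\det\nolimits_{\sigma}(\bth)\neq 0,\qquad \det\nolimits_{\sigma}(\theta_{0},\bth)\neq 0,\qquad \det\nolimits_{\sigma}(\theta_{0},\bth,\theta_{d-1})\neq 0
\end{equation}
for all sets $\sigma$ of size $d-2$, $d-1$ and $d$, respectively.

\begin{definition}
For a facet $F$ and a ridge $\rho$, let $p_{F},q_{\rho}\in K^{n}$ be the vectors such that
\[\ell(p_{F})=\eps(F)\det\nolimits_{F}(\theta_{0},\ell,\bth)\qquad\text{and}\qquad \ell(q_{\rho})=\det\nolimits_{\rho}(\ell,\bth)\]
for all linear forms $\ell$.
\end{definition}

By \eqref{eq-vand}, the support of $p_{F}$ is exactly $F$, the support of $q_{\rho}$ is exactly $\rho$, and $\theta_{0}(q_{\rho})\neq 0$. The forms $\bth$ vanish on both vectors, and $\theta_{0}$ vanishes on $p_{F}$. In particular, the vectors $p_{F}$ are pairwise non-proportional, and they lie in the space
\[U=\{v\in K^{n}\mid \theta_{0}(v)=\theta_{1}(v)=\dots=\theta_{d-2}(v)=0\},\]
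which has dimension $s+1$. They define the points of $\mathbb{P}(U)\cong\mathbb{P}_{K}^{n-d}$ referred to in Theorem \ref{thm-int-hilb}.

The next lemma is the residue theorem on the projective line.

\begin{lemma}\label{lem-residue}
Let $\Pi$ be a two-dimensional vector space over $K$, with a non-zero alternating bilinear form $[-,-]$ on its dual $\Pi^{*}$. For $\ell\in\Pi^{*}$, let $z(\ell)\in\Pi$ be the vector such that $\ell'(z(\ell))=[\ell,\ell']$ for all $\ell'\in\Pi^{*}$. If $\ell_{0},\dots,\ell_{d}\in\Pi^{*}$ are pairwise linearly independent and $g$ is a form of degree $d-1$ on $\Pi$, then
\[\sum_{a=0}^{d}\frac{g(z(\ell_{a}))}{\prod_{c\neq a}\ell_{c}(z(\ell_{a}))}=0.\]
\end{lemma}
\begin{proof}
Since $K$ is infinite, there is a basis $X,Y$ of $\Pi^{*}$ such that $[X,Y]=1$ and no $\ell_{a}$ is proportional to $Y$. Multiplying one of the $\ell_{a}$ by a non-zero scalar divides every term of the sum by that scalar. We may therefore assume that $\ell_{a}=X-t_{a}Y$, where the $t_{a}\in K$ are distinct. Then $z(\ell_{a})$ has coordinates $(X,Y)=(t_{a},1)$, and the sum becomes
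\[\sum_{a=0}^{d}\frac{g(t_{a},1)}{\prod_{c\neq a}(t_{a}-t_{c})}.\]
By Lagrange interpolation, this is the coefficient of $t^{d}$ in $g(t,1)$, which is zero.
\end{proof}

\begin{proposition}\label{prop-stokes}
Let $A\subseteq\FF$. For $\rho\in\partial A$, let $F_{\rho}$ be the member of $A$ containing $\rho$. Then, for every $g\in S_{d-1}$,
\[\sum_{F\in A}\frac{g(p_{F})}{x_{F}(p_{F})}=-\sum_{\rho\in\partial A}\eps(F_{\rho},\rho)\,\frac{g(q_{\rho})}{\theta_{0}(q_{\rho})\,x_{\rho}(q_{\rho})}.\]
\end{proposition}
\begin{proof}
Fix a facet $F$, and let $\Pi$ be the space of vectors supported in $F$ on which the forms $\bth$ vanish. It has dimension two by \eqref{eq-vand}. Put
\[[\ell,\ell']=\eps(F)\det\nolimits_{F}(\ell,\ell',\bth).\]
A linear form vanishing on $\Pi$ agrees on the coordinates in $F$ with a linear combination of the forms $\bth$. Hence $[-,-]$ is a well-defined alternating form on $\Pi^{*}$. By \eqref{eq-vand}, it is non-zero on every pair of distinct members of the list consisting of $\theta_{0}$ and the $d$ variables $x_{i}$ with $i\in F$. Thus Lemma \ref{lem-residue} applies to this list.

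By definition, $z(\theta_{0})=p_{F}$. For $i\in F$ and $\rho=F\setminus\{i\}$, expansion along the first row gives $[x_{i},\ell]=\eps(F,\rho)\,\ell(q_{\rho})$, so that $z(x_{i})=\eps(F,\rho)\,q_{\rho}$. The function $g/(\theta_{0}x_{\rho})$ is homogeneous of degree $-1$. The lemma therefore says that
\[\frac{g(p_{F})}{x_{F}(p_{F})}+\sum_{\rho\subset F}\eps(F,\rho)\,\frac{g(q_{\rho})}{\theta_{0}(q_{\rho})\,x_{\rho}(q_{\rho})}=0,\]
where $\rho$ runs over the ridges in $F$. Now sum over $F\in A$. By \eqref{eq-cycle}, the terms of a ridge lying in two members of $A$ cancel.
\end{proof}

\subsection{Hilbert functions}

For $j\geqslant 0$, let
\[E_{j}=\{(g(p_{F}))_{F\in\FF}\mid g\in S_{j}\}\subseteq K^{\FF}.\]
Since $p_{F}$ lies in $U$ and is supported on a face, evaluation at $p_{F}$ factors through the graded ring
\[B=K[\Delta]/(\theta_{0},\theta_{1},\dots,\theta_{d-2}).\]

\begin{lemma}\label{lem-reduced}
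For every $j\geqslant 0$, evaluation is an isomorphism $B_{j}\to E_{j}$. For $j\leqslant d$ we have $\dim E_{j}=h_{0}+\dots+h_{j}$.
\end{lemma}
\begin{proof}
By \eqref{eq-vand}, the forms $\theta_{0},\dots,\theta_{d-1}$ are a system of parameters for $K[\Delta]$, and hence a regular sequence. So $B$ has Hilbert series $(h_{0}+\dots+h_{d}t^{d})/(1-t)$, and $\theta_{d-1}$ is not a zero-divisor in $B$. It remains to show that evaluation is injective.

For large $j$, the map $B_{j}\to K^{\FF}$ is surjective, because the vectors $p_{F}$ are non-zero and pairwise non-proportional. Both spaces then have dimension $\#\FF$, so the map is injective. If $j$ is arbitrary and $g\in B_{j}$ vanishes at every $p_{F}$, then so does $\theta_{d-1}^{r}g$. Hence $\theta_{d-1}^{r}g=0$ for large $r$, and so $g=0$.
\end{proof}

Given $A\subseteq\FF$, we define a symmetric bilinear form on $K^{\FF}$ by
\[\langle\alpha,\beta\rangle_{A}=\sum_{F\in A}\frac{\alpha_{F}\beta_{F}}{x_{F}(p_{F})}.\]
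We write $E_{j}(A)$ for the space of vectors in $E_{j}$ which vanish outside $A$. The \emph{Hilbert function} $H_{A}(j)$ is the dimension of the image of $E_{j}$ under the restriction map $K^{\FF}\to K^{A}$. Equivalently, $H_{A}$ is the Hilbert function of the quotient of $S$ by the ideal generated by the forms vanishing at all $p_{F}$ with $F\in A$. Finally, we put
\[\lambda_{j}(A)=H_{A}(j)-\dim E_{j}(A).\]

\begin{lemma}\label{lem-dual}
Let $A\subseteq\FF$ and $0\leqslant j\leqslant d-1$. Then
\begin{enumerate}
\item $E_{j}$ is the orthogonal complement of $E_{d-1-j}$ with respect to $\langle-,-\rangle_{\FF}$;\label{dual-1}
\item $\dim E_{j}(A)=\# A-H_{A}(d-1-j)$; and\label{dual-2}
\item $\lambda_{j}(A)$ is the rank of the pairing $\langle-,-\rangle_{A}\colon E_{j}\times E_{d-1-j}\to K$.\label{dual-3}
\end{enumerate}
In particular, $\lambda_{j}(A)=\lambda_{d-1-j}(A)\geqslant 0$.
\end{lemma}
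\begin{proof}
Since $\partial\FF$ is empty, Proposition \ref{prop-stokes} shows that $E_{j}$ and $E_{d-1-j}$ are orthogonal. By Lemma \ref{lem-reduced} and the Dehn--Sommerville relations,
\[\dim E_{j}+\dim E_{d-1-j}=(h_{0}+\dots+h_{j})+(h_{j+1}+\dots+h_{d})=\#\FF.\]
The form $\langle-,-\rangle_{\FF}$ is non-degenerate, so (\ref{dual-1}) follows.

By (\ref{dual-1}), a vector supported in $A$ lies in $E_{j}$ if and only if it is orthogonal to the image of $E_{d-1-j}$ in $K^{A}$. As $\langle-,-\rangle_{A}$ is non-degenerate on $K^{A}$, this gives (\ref{dual-2}).

For (\ref{dual-3}), let $\alpha\in E_{j}$, and let $\alpha'$ be the vector which agrees with $\alpha$ on $A$ and is zero elsewhere. Then $\langle\alpha,\beta\rangle_{A}=\langle\alpha',\beta\rangle_{\FF}$ for all $\beta$. By (\ref{dual-1}), $\alpha$ lies in the left kernel of the pairing if and only if $\alpha'\in E_{j}$. The left kernel is therefore $E_{j}(A)\oplus E_{j}(\FF\setminus A)$. Since $E_{j}(\FF\setminus A)$ is the kernel of the restriction $E_{j}\to K^{A}$, the rank is
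\[\dim E_{j}-\dim E_{j}(\FF\setminus A)-\dim E_{j}(A)=H_{A}(j)-\dim E_{j}(A).\qedhere\]
\end{proof}

Proposition \ref{prop-stokes} shows at once that each of these ranks is at most $\#\partial A$. Because $\theta_{0}$ vanishes at every $p_{F}$ but at no $q_{\rho}$, the same is true of their sum.

\begin{theorem}\label{thm-hilb}
For every $A\subseteq\FF$ we have
\[\#\partial A\geqslant\sum_{j=0}^{d-1}\lambda_{j}(A)=2\sum_{j=0}^{d-1}H_{A}(j)-d\cdot\# A.\]
Both sides vanish when $A=\FF$.
\end{theorem}
\begin{proof}
The equality follows from Lemma \ref{lem-dual}(\ref{dual-2}), and $\lambda_{j}(\FF)=0$ by definition.

For the inequality, put $q'_{\rho}=q_{\rho}/\theta_{0}(q_{\rho})$, so that $\theta_{0}(q'_{\rho})=1$. Let $T_{-1}=0$, and for $j\geqslant 0$ let
\[T_{j}=\{(g(q'_{\rho}))_{\rho\in\partial A}\mid g\in S_{j}\}\subseteq K^{\partial A}.\]
The image of $\theta_{0}S_{j-1}$ in $T_{j}$ is $T_{j-1}$. In particular, $T_{j-1}\subseteq T_{j}$.

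Fix $0\leqslant j\leqslant d-1$, and consider the pairing $S_{j}\times S_{d-1-j}\to K$ given by
\[(g,g')\mapsto\sum_{F\in A}\frac{g(p_{F})\,g'(p_{F})}{x_{F}(p_{F})}.\]
Its rank is $\lambda_{j}(A)$, by Lemma \ref{lem-dual}(\ref{dual-3}). By Proposition \ref{prop-stokes}, its value at $(g,g')$ equals $\sum_{\rho\in\partial A}w_{\rho}\,g(q'_{\rho})\,g'(q'_{\rho})$ for certain constants $w_{\rho}$. Hence it depends on $g$ only through the image of $g$ in $T_{j}$. Moreover, the value is zero whenever $g\in\theta_{0}S_{j-1}$, since $\theta_{0}(p_{F})=0$ for all $F$. The pairing therefore factors through $T_{j}/T_{j-1}$ in its first argument, and so
\[\lambda_{j}(A)\leqslant\dim T_{j}-\dim T_{j-1}.\]
Summing over $j$ gives $\sum_{j}\lambda_{j}(A)\leqslant\dim T_{d-1}\leqslant\#\partial A$.
\end{proof}

\begin{example}
Let $d=2$, and let $\Delta$ be the cycle $1,2,\dots,n$, oriented in this order. Then $p_{\{i,i+1\}}=e_{i+1}-e_{i}$ and $q_{\{i\}}=e_{i}$, where $e_{1},\dots,e_{n}$ is the standard basis of $K^{n}$. If $A$ is the set of edges of the path $a,a+1,\dots,c$, then Proposition \ref{prop-stokes} is the telescoping identity
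\[\sum_{i=a}^{c-1}\bigl(g(e_{i})-g(e_{i+1})\bigr)=g(e_{a})-g(e_{c})\]
for linear forms $g$. Here $H_{A}(0)=1$ and $H_{A}(1)=\# A$, so Theorem \ref{thm-hilb} gives $\#\partial A\geqslant 2$, which is the true value.
\end{example}

\section{Expansion of neighbourly spheres}\label{sect-iso}

From now on $\Delta$ is neighbourly. Let $R=S/(\theta_{0},\dots,\theta_{d-2})$ be the coordinate ring of $U$, which is a polynomial ring in $s+1$ variables. The ideal defining $K[\Delta]$ is zero in degrees at most $k$. Lemma \ref{lem-reduced} therefore gives isomorphisms
\begin{equation}\label{eq-free}
R_{j}\cong B_{j}\cong E_{j}\qquad(0\leqslant j\leqslant k).
\end{equation}
This is the only way in which neighbourliness enters the proof. Together with Lemma \ref{lem-dual}(\ref{dual-1}), it recovers the familiar count
\[\#\FF=\dim E_{k}+\dim E_{k'}=\varphi(s).\]
Hence every set of at least two facets has size $\varphi(y)$ for a unique $y\in[0,s]$.

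\begin{theorem}\label{thm-iso}
Let $A\subseteq\FF$, and suppose that $\# A=\varphi(y)$ with $y\in[0,s]$. Then
\[\#\partial A\geqslant 2k\,b_{k}(y)\left(\frac{1}{y+1}-\frac{1}{s+1}\right)\geqslant k\left(\frac{1}{y+1}-\frac{1}{s+1}\right)\# A.\]
\end{theorem}

We prove this by estimating the two terms of $\lambda_{j}(A)$ separately. In the next two lemmas, $A$ and $y$ are as in the theorem.

\begin{lemma}\label{lem-lower}
We have $H_{A}(j)\geqslant b_{j}(y)$ for $0\leqslant j\leqslant k'$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm-mac}, it suffices to treat $j=k'$. Lemma \ref{lem-dual} gives $H_{A}(k)+H_{A}(k')-\# A=\lambda_{k}(A)\geqslant 0$, that is,
\[H_{A}(k)+H_{A}(k')\geqslant b_{k}(y)+b_{k'}(y).\]
If $d$ is odd, then $k'=k$ and we are done. If $d$ is even, then $k'=k-1$. Were $H_{A}(k-1)$ smaller than $b_{k-1}(y)$, we would have $H_{A}(k)>b_{k}(y)$, and these two inequalities together contradict Theorem \ref{thm-mac}.
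\end{proof}

\begin{lemma}\label{lem-upper}
We have $\dim E_{j}(A)\leqslant b_{k}(y)\,b_{j}(s)/b_{k}(s)$ for $0\leqslant j\leqslant k$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-dual}(\ref{dual-2}) and Lemma \ref{lem-lower},
\[\dim E_{k}(A)=\# A-H_{A}(k')\leqslant b_{k}(y).\]
Let $J\subseteq R$ be the homogeneous ideal spanned by the forms which vanish at $p_{F}$ for all facets $F\notin A$. By \eqref{eq-free}, we have $\dim J_{j}=\dim E_{j}(A)$ for $j\leqslant k$. The claim now follows from Corollary \ref{cor-ideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iso}]
The indices $0,\dots,k-1$ are distinct from the indices $d-1,\dots,d-k$. Theorem \ref{thm-hilb} and the last statement of Lemma \ref{lem-dual} therefore give $\#\partial A\geqslant 2\sum_{j=0}^{k-1}\lambda_{j}(A)$. Since $k-1\leqslant k'$, Lemmas \ref{lem-lower} and \ref{lem-upper} apply to every term of this sum. Using \eqref{eq-binom}, we obtain
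\[\#\partial A\geqslant 2\sum_{j=0}^{k-1}\left(b_{j}(y)-\frac{b_{k}(y)}{b_{k}(s)}\,b_{j}(s)\right)=2\left(\frac{k\,b_{k}(y)}{y+1}-\frac{k\,b_{k}(y)}{s+1}\right).\]
This is the first inequality. The second holds because $\# A=b_{k}(y)+b_{k'}(y)\leqslant 2b_{k}(y)$.
\end{proof}

\begin{example}\label{ex-cyclic}
Let $d=2k$, and let $\Delta$ be the boundary of the cyclic polytope $C(n,2k)$. Let $r\geqslant 1$ be an integer with $r+1\leqslant(s+1)/2$. Take $A$ to consist of all unions of $k$ disjoint pairs $\{i,i+1\}$ contained in $[2k+r]$. By Gale's evenness condition these sets are facets of $\Delta$, and there are $b_{k}(r)$ of them. They are also the lower facets of $C(2k+r,2k)$, so they triangulate $C(2k+r,2k-1)$. Hence $\partial A$ is the set of facets of the latter polytope, and
\[\#\partial A=2b_{k-1}(r+1)=\frac{2k}{r+1}\,\# A.\]
On the other hand, $\# A=\varphi(y)$ for some $y\leqslant r$, so the lower bound in Theorem \ref{thm-iso} is at least $k\,\# A/(2(r+1))$. For these sets the theorem is thus sharp up to a factor of four, uniformly in $d$, $n$ and $r$.
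\end{example}

To apply Theorem \ref{thm-iso}, we need to control the growth of $\varphi$. Put
\[m=\sum_{i=1}^{k}\frac{s+1}{s+i}.\]
The first term of this sum equals $1$ and no term exceeds $1$. Moreover, $\sum_{i=1}^{k}1/(s+i)\leqslant\ln(k+1)\leqslant\ln d$, since $s\geqslant 1$. Hence
\begin{equation}\label{eq-m}
1\leqslant m\leqslant\min\{k,\,(s+1)\ln d\}.
\end{equation}

\begin{lemma}\label{lem-growth}
If $0\leqslant y\leqslant y'\leqslant s$, then
\[\frac{\varphi(y')}{\varphi(y)}\leqslant\left(\frac{y'+1}{y+1}\right)^{m}.\]
In particular, if $u=(y+1)/(s+1)$, then $\varphi(y)/\varphi(s)\geqslant 1-m(1-u)$.
\end{lemma}
\begin{proof}
For $j\leqslant k$ and $t\in[0,s]$ we have
\[(t+1)\,\frac{b_{j}'(t)}{b_{j}(t)}=\sum_{i=1}^{j}\frac{t+1}{t+i}\leqslant m,\]
since each summand is a non-decreasing function of $t$. Hence $\varphi'(t)/\varphi(t)\leqslant m/(t+1)$, and integration gives the first claim. Taking $y'=s$, we find that $\varphi(y)/\varphi(s)\geqslant u^{m}$. The second claim follows by Bernoulli's inequality, as $m\geqslant 1$.
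\end{proof}

\begin{corollary}\label{cor-exp}
If $A$ contains at most half of the facets of $\Delta$, then
\[\#\partial A\geqslant\frac{\# A}{2(n-d+1)}.\]
Consequently, the second largest eigenvalue of the simple random walk on the dual graph is at most $1-1/(8d^{2}(n-d+1)^{2})$.
\end{corollary}
\begin{proof}
The first claim is clear if $\# A\leqslant 1$. Otherwise, write $\# A=\varphi(y)$ and $u=(y+1)/(s+1)$. Lemma \ref{lem-growth} gives $1-u\geqslant 1/(2m)\geqslant 1/(2k)$. By Theorem \ref{thm-iso},
\[\frac{\#\partial A}{\# A}\geqslant\frac{k(1-u)}{u(s+1)}\geqslant\frac{1}{2(s+1)}.\]
The dual graph is $d$-regular, so the walk has conductance $\Phi\geqslant 1/(2d(s+1))$. The second largest eigenvalue of a reversible Markov chain of conductance $\Phi$ is at most $1-\Phi^{2}/2$ \cite{SJ89}.
\end{proof}

\section{The diameter}\label{sect-diam}

We now apply Theorem \ref{thm-iso} to balls in the dual graph. It is better to use the theorem itself than Corollary \ref{cor-exp}, because small balls grow faster than large ones.

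\begin{theorem}\label{thm-diam}
Let $\Delta$ be a neighbourly homology $(d-1)$-sphere with $n$ vertices, and let $m$ be as in Section \ref{sect-iso}, so that $m\leqslant\min\{d/2,\,(n-d+1)\ln d\}$. Then the dual graph of $\Delta$ has diameter at most
\[8m(n-d+1)\ln(2m)+4\leqslant 4d(n-d+1)\ln d+4.\]
\end{theorem}
\begin{proof}
Fix a facet, and let $A_{t}$ be the set of facets at distance at most $t$ from it. For $t\geqslant 1$ we have $\# A_{t}\geqslant d+1>2$, so we can write $\# A_{t}=\varphi(y_{t})$ with $y_{t}\in[0,s]$. Put
\[u_{t}=\frac{y_{t}+1}{s+1}\in(0,1]\qquad\text{and}\qquad \gamma_{t}=\frac{1}{y_{t}+1}-\frac{1}{s+1}=\frac{1-u_{t}}{u_{t}(s+1)}\in[0,1].\]

Every ridge in $\partial A_{t}$ lies in a member of $A_{t+1}\setminus A_{t}$, and a facet contains only $d$ ridges. Since $k/d\geqslant 1/3$, Theorem \ref{thm-iso} gives
\[\frac{\# A_{t+1}}{\# A_{t}}\geqslant 1+\frac{\#\partial A_{t}}{d\cdot\# A_{t}}\geqslant 1+\frac{\gamma_{t}}{3}\geqslant e^{\gamma_{t}/4}.\]
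The last inequality holds on $[0,1]$ by convexity, because $e^{1/4}<4/3$. By Lemma \ref{lem-growth}, the left-hand side is at most $(u_{t+1}/u_{t})^{m}$. Writing $T=4m(s+1)$, we deduce that
\[u_{t+1}\geqslant u_{t}\,e^{\gamma_{t}/(4m)}\geqslant u_{t}\left(1+\frac{\gamma_{t}}{4m}\right)=u_{t}+\frac{1-u_{t}}{T}.\]
In other words, $1-u_{t+1}\leqslant(1-1/T)(1-u_{t})$. As $1-u_{1}<1$, it follows that $1-u_{t}<e^{-(t-1)/T}$ for all $t\geqslant 1$.

Now take $t=1+\lceil T\ln(2m)\rceil$. Then $1-u_{t}<1/(2m)$, and so Lemma \ref{lem-growth} shows that $A_{t}$ contains more than half of the facets. The centre of the ball was arbitrary, so any two balls of radius $t$ meet. The diameter is therefore at most
\[2t\leqslant 2T\ln(2m)+4=8m(s+1)\ln(2m)+4.\]
The second bound follows from \eqref{eq-m}, which gives $2m\leqslant d$.
\end{proof}

Neighbourly polytopes of odd dimension need not be simplicial, but this causes no difficulty.

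\begin{corollary}\label{cor-poly}
Let $P$ be a neighbourly $d$-polytope with $n$ vertices. Then the dual polytope of $P$ has diameter at most $4d(n-d+1)\ln d+4$.
\end{corollary}
\begin{proof}
Let $\Delta$ be a triangulation of the boundary complex of $P$ without new vertices, such as a pulling triangulation. A set of at most $k$ vertices of $P$ spans a face, and so do all of its subsets. This face is therefore a simplex, and belongs to $\Delta$. Thus $\Delta$ is a neighbourly sphere with $n$ vertices.

Each facet of $\Delta$ lies in a unique facet of $P$, and each facet of $P$ arises in this way. Two adjacent facets of $\Delta$ lie in facets of $P$ which are equal or share a ridge. Hence the diameter of the dual polytope is at most that of the dual graph of $\Delta$, and Theorem \ref{thm-diam} applies.
\end{proof}

\begin{remark}
Two steps separate Theorem \ref{thm-diam} from a linear bound. The factor $\ln(2m)$ comes from balls with $u_{t}$ close to $1$. This range is not covered by Example \ref{ex-cyclic}, and we do not know whether Theorem \ref{thm-iso} is sharp there. A further factor $d$ is lost in passing from boundary ridges to new facets. We have not been able to remove either loss.
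\end{remark}

\end{document}
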